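# A short proof of the invariance of the Ozsváth–Szabó bordered knot invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove that the bigraded module of Ozsváth and Szabó's *Bordered knot algebras with matchings* is a knot invariant. A crossing is a two-term tilting complex, so all its higher operations are forced. The braid relations and the relations for maxima can therefore be checked one idempotent at a time. The relations for minima follow by adjunction. The proof uses no Koszul duality, no dual algebra and no type DD bimodules.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$ and $\mathcal R=\mathbb F[U,V]/(UV)$. Ozsváth and Szabó [OS2] cut an oriented knot diagram $D$ into horizontal strips and assign a type DA bimodule to each strip. The tensor product is a bigraded complex $\mathcal C(D)$ over $\mathcal R$. The global minimum is the marked point. Every other minimum is, by definition, first pulled to the far left across the intervening strands [OS2, §7.5]. Call the resulting diagram $D'$.

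**Theorem** ([OS2, Theorem 1.1]). *The bigraded homotopy type of $\mathcal C(D)$, and hence the bigraded $\mathcal R$-module $\mathcal J=H(\mathcal C(D))$, depends only on the oriented knot. The generators of $\mathcal C(D)=\mathcal C(D')$ correspond to the Kauffman states of $D'$.*

As in that theorem, the coefficients are $\mathbb F$. The integral lift in [OS2, §12] is a separate result and is not treated here.

**Known proofs.** The proof in [OS2, §§2–8] introduces a second algebra and proves a Koszul duality theorem. It then constructs type DD versions of all the bimodules, and crossing bimodules over the second algebra, and compares tensor products. Both the duality and the braid relations rest on their counterparts in [OS1]. The only other proof I know identifies $\mathcal J$ with knot Floer homology using holomorphic curves [OS3]. That paper also contains a curved version of the type DD argument.

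**What is new.** The proof below rests on three observations.

1. A crossing is a two-term complex whose endomorphism algebra is the original algebra (Proposition 4). This takes a seven-line table, and it determines all higher operations.
2. The resulting functors are recognized by their values on single idempotents (Corollary 3). One cancellation, formula (2), then gives both the third Reidemeister move and the slide of a strand past a maximum.
3. A minimum is right adjoint to a maximum tensored with a Koszul factorization (formula (6)). Its relations therefore follow from those of the maximum.

We construct the complex from scratch and use no lemma of [OS2]. We quote the monomial basis of the algebra [OS1, Proposition 3.7] and the standard moves on sliced tangle diagrams. In §7, solely to recognize our complex as theirs, we also use that the crossing formulas of [OS1, §5] define a DA bimodule.

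**Credit.** The curved viewpoint is due to Ozsváth and Szabó ([OS2, §13], [OS3]; see also [AD]). So is the large model of a minimum [OS2, §7.3]. Lifting along a tilting complex is an idea of Rickard [R] and Keller [Ke]; see [H] for tilting and factorizations. Manion [M] related a special case of the crossing bimodules to those of Khovanov and Seidel. Cup–cap adjunctions, Koszul factorizations and cancellation are familiar from [Kh], [KR] and [BN].

## 2. Factorizations and a lifting lemma

### The algebra

A row of $m$ strands cuts a line into regions $0,\dots,m$, with strand $j$ between regions $j-1$ and $j$. A *state* declares each region to be a *dot* or a *hole*. It is *interior* if regions $0$ and $m$ are holes. Given a monomial $u^v=u_1^{v_1}\cdots u_m^{v_m}$, cut the line at the strands with $v_j=0$. The pieces are the *runs* of the monomial.

The category $\mathcal B_m$ has the states as objects. A basis of $\operatorname{Hom}(x,y)$ consists of the monomials $u^v$ such that:

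* **(A)** each run contains equally many holes of $x$ and of $y$, and at most one of each;
* **(B)** the numbers of holes of $x$ and of $y$ to the left of strand $j$ differ by $v_j$ modulo $2$.

Composition multiplies monomials, and a product violating (A) is zero. Put $U_j=u_j^2$. The morphisms $u_j$ and $U_j$ generate $\mathcal B_m$.

This is the algebra $\bigoplus_k\mathcal B(m,k)$ of [OS1, OS2]. The dots form the idempotent state, and both $L_j$ and $R_j$ are written $u_j$. The basis is that of [OS1, Proposition 3.7], restated in [MMW, Proposition 4.11]. To translate, let $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ be the holes of $x$ and $y$. The "generating intervals" are the sets $\{j:\max(a_k,b_k)<j\le\min(a_{k+1},b_{k+1})\}$, and the states are "far" exactly when one of these sets is empty.

### Factorizations

A *factorization* of $\omega\in\mathbb F[U_1,\dots,U_m]$ is a finite direct sum $X$ of interior states, called its generators, with an endomorphism $d$ such that $d^2=\omega$. Maps between two factorizations of $\omega$ form a chain complex under $[d,-]$. Write $[X,Y]$ for its homology, in all degrees.

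A term $a\colon p\to q$ of a map has degree $\deg a+\deg q-\deg p$. We use two kinds of graded factorization.

* **Complexes.** Here $\omega=0$. Degrees consist of a *height* in $\mathbb Z$ and a *weight* in $\mathbb Q^m$. The monomial $u_j$ has height $0$ and weight $e_j$, and $d$ has height $-1$ and weight $0$.
* **Tangle factorizations.** The strands are oriented and matched in oppositely oriented pairs $\{j,k\}$, and $\omega=\sum U_jU_k$. Degrees are bidegrees $(\Delta,A)$. The monomial $u_j$ has bidegree $(-\frac12,-\frac12)$ if strand $j$ points up and $(-\frac12,\frac12)$ otherwise, and $d$ has bidegree $(-1,0)$.

A height $n$ and a weight $v$ determine the bidegree $(n,0)+\sum v_j\deg u_j$. The *transpose* $X^*$ is obtained by reversing all arrows and negating the degrees of the generators.

**Lemma 1 (cancellation).** *Suppose $Y=Y_0\oplus P\oplus P'$, possibly with infinitely many generators, and the component $P\to P'$ of $d$ is invertible. Then $Y\simeq Y/(P+dP)$, and the quotient has underlying object $Y_0$.*

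*Proof.* We have $Y=Y_0\oplus P\oplus dP$, and $P\oplus dP$ is a contractible subfactorization. If $\pi$ is the projection onto it and $s$ is a contraction, then $[d,s\circ\pi]$ is a closed retraction. So it splits off. ∎

### Leading terms

A factorization $Y$ is *filtered* if its generators have integer *levels* and its differential has the form
$$\partial+d_0+d_1+\cdots,$$
where $\partial$ lowers the level by one and $d_n$ raises it by $n$. Then $\partial^2=0$ and $[\partial,d_0]=0$. The *leading term* of $Y$ is $(Y,\partial)$ together with the homotopy class of the chain map $d_0$. A closed map $g=g_0+g_1+\cdots$ that does not lower levels is *filtered*. Its leading term is the homotopy class of the chain map $g_0$.

**Lemma 2 (lifting).** *Let $Y,Y'$ be filtered factorizations of $\omega$. Suppose the homology $H$ of $(\operatorname{Hom}(Y,Y'),[\partial,-])$ lies in level $0$. Then every class in $[Y,Y']$ has a filtered representative, and taking leading terms gives an isomorphism*
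$$[Y,Y']\cong H_*(H,[d_0,-])$$
*compatible with composition.*

*Proof.* Split $C=\operatorname{Hom}(Y,Y')$ by level. Let $B_0\subset Z_0\subset C_0$ be the boundaries and cycles of $[\partial,-]$. Then $C'=Z_0\oplus C_{>0}$ and $C''=B_0\oplus C_{>0}$ are subcomplexes for the full differential, and $C'/C''=H$.

Both $C''$ and $C/C'$ are acyclic for $[\partial,-]$. They are therefore acyclic for the full differential: remove the lowest component of a cycle by adding a boundary, and repeat. So $C\leftarrow C'\to H$ are quasi-isomorphisms. Both respect composition. ∎

Call a functor $F$ between homotopy categories of factorizations *filtered* if it is given by filtered objects $FX$ and filtered maps $Fg$. Call it *rigid* if every pair $FX,FX'$ satisfies the hypothesis of Lemma 2.

Let $F_0$ be a functor from interior states to the homotopy category of complexes. We say that $F$ has *symbol* $F_0$ if the leading terms of $FX$ and $Fg$ are obtained by applying $F_0$ to every generator and every matrix entry, with height as level.

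**Corollary 3.** *Two filtered functors $F,G$ with the same source and target are isomorphic in either of the following cases.*

*(a) $F$ is rigid, and the leading terms of $F$ and $G$ are naturally isomorphic.*

*(b) They have faithful symbols that transform weights by the same rule; $F_0x\simeq G_0x$ for every interior state $x$; and each $[F_0x,F_0y]$ lies in height $0$ and has dimension at most one in each weight.*

*The isomorphism has the same degree as its leading term.*

*Proof.* Part (a) is immediate from Lemma 2. In (b), identify $F_0x$ with $G_0x$. A nonzero monomial is sent by $F_0$ and $G_0$ to nonzero elements of the same line over $\mathbb Z/2$. So $F_0\cong G_0$, and (a) applies. ∎

## 3. Crossings

Fix $1\le i<m$, and let $\tau$ exchange the indices $i$ and $i+1$. To each state $x$ we attach a complex $(T_x,\partial)$.

If region $i$ is a dot, then $T_x$ is a single copy $\mathsf N$ of $x$. If it is a hole, then
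$$T_x=\Big(\mathsf W\oplus\mathsf E\xrightarrow{(u_i,\;u_{i+1})}\mathsf S\Big).$$
Here $\mathsf S=x$, while $\mathsf W$ and $\mathsf E$ are obtained by moving this hole to $i-1$ and to $i+1$. A summand is omitted if that region is already a hole. The summand $\mathsf S$ has height $-1$, and the others have height $0$. The weights are
$$\operatorname{wt}\mathsf N=-\operatorname{wt}\mathsf S=\tfrac12(e_i+e_{i+1}),\qquad \operatorname{wt}\mathsf W=-\operatorname{wt}\mathsf E=\tfrac12(e_i-e_{i+1}).$$
Write $\eta_{\mathsf W}$ for $u_i\colon\mathsf S\to\mathsf W$ and $\eta_{\mathsf E}$ for $u_{i+1}\colon\mathsf S\to\mathsf E$.

**Proposition 4.** *There are isomorphisms $\phi\colon\operatorname{Hom}(x,y)\to[T_x,T_y]$ compatible with composition. The class $\phi(u^v)$ has height $0$ and weight $\tau v$, and $\phi(U_j)=U_{\tau j}\cdot\mathrm{id}$.*

*Proof.* We first prove the following claim.

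> $(*)$ In weight $\tau v$, the space $[T_x,T_y]$ is a line in height $0$ if $u^v\colon x\to y$ is nonzero, and is zero otherwise. If $x=y$, this line is spanned by $u^{\tau v}\cdot\mathrm{id}$.

*Reduction to two strands.* Fix $v_j$ for $j\ne i,i+1$. Let $I^-$ and $I^+$ be the runs through regions $i-1$ and $i+1$ when $v_i=v_{i+1}=0$.

Condition (B) for $j\neq i,i+1$, and condition (A) for the runs outside $I^-\cup\{i\}\cup I^+$, are the same for all pairs of summands of $T_x,T_y$ as for $x,y$. Also, if a state has two holes in $I^-$ or in $I^+$, so does every summand of its complex. So we may assume that these conditions hold and that there are no such pairs of holes; otherwise everything vanishes.

Now collapse each of $I^\pm$ to one region, and discard the outside runs. A summand $\mathsf W$ or $\mathsf E$ that disappears had two holes in $I^\pm$, and so contributed nothing. In the chosen weights, this identifies $\operatorname{Hom}(T_x,T_y)$ and $\operatorname{Hom}(x,y)$ with their analogues for $m=2$, $i=1$.

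*Two strands.* Put $s=u_1$, $t=u_2$, $Q=\mathbb F[s^2,t^2]$ and $\bar Q=Q/(s^2t^2)$. Name states by their holes. If region $1$ is a dot in both states, $(*)$ holds because $\operatorname{Hom}(x,y)$ is symmetric in $s$ and $t$. With three holes, both sides are $\mathbb F$. Up to left–right reflection, the remaining cases are these.

| $x,y$ | $\operatorname{Hom}(x,y)$ | $\operatorname{Hom}(T_x,T_y)$ in heights $1,0,-1$ | homology |
|---|---|---|---|
| $0,\ 1$ | $sQ$ | $0\to Q\oplus stQ\to sQ$ | $Q\cdot(t^2,st)$ |
| $1,\ 0$ | $sQ$ | $sQ\to Q\oplus stQ\to0$ | $Q\cdot(1,0)$ |
| $1,\ 1$ | $Q$ | $sQ\oplus tQ\to Q^{\oplus3}\oplus(stQ)^{\oplus2}\to sQ\oplus tQ$ | $Q\cdot\mathrm{id}$ |
| $02,\ 12$ | $s\mathbb F[s^2]$ | $0\to\bar Q\to s\mathbb F[s^2]$ | $\mathbb F[t^2]\cdot t^2$ |
| $12,\ 02$ | $s\mathbb F[s^2]$ | $s\mathbb F[s^2]\to\bar Q\to0$ | $\mathbb F[t^2]\cdot1$ |
| $12,\ 12$ | $\mathbb F[s^2]$ | $s\mathbb F[s^2]\to\bar Q\oplus\mathbb F[s^2]\to s\mathbb F[s^2]$ | $\mathbb F[t^2]\cdot\mathrm{id}$ |
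| $12,\ 01$ | $0$ | $s\mathbb F[s^2]\to\bar Q\to t\mathbb F[t^2]$ | $0$ |

Every nonzero component of a differential is multiplication by $s$ or $t$. In the third row, the first map projects isomorphically onto the off-diagonal entries $(stQ)^{\oplus2}$, the second map is onto, and a diagonal cycle is a multiple of the identity. The generators in rows 1, 2, 4 and 5 have weight $e_2=\tau e_1$. This proves $(*)$, which defines $\phi$ and gives $\phi(U_j)$.

*Composition.* We claim that $\phi(u_j\colon x\to y)$ followed by $\phi(u_j\colon y\to x)$ is $U_{\tau j}$.

* For $j\ne i,i+1$, the map $\phi(u_j)$ is $u_j$ on every summand. A summand with no counterpart has holes on both sides of strand $j$, so $U_j$ kills it.
* For $j=i$, compose the generators in the table. The result is $t^2$, except on $T_1$, where it is $t^2+[\partial,\eta_{\mathsf E}]$. The case $j=i+1$ is the reflection.

Now let $u^v=a_1\cdots a_k\ne0$ be a product of generators. Following $\phi(a_1)\cdots\phi(a_k)$ by the reversed word gives $u^{2\tau v}\cdot\mathrm{id}$. This is nonzero by $(*)$, because $u^{2v}$ has the same runs as $u^v$. Hence $\phi(a_1)\cdots\phi(a_k)$ is nonzero, and equals $\phi(u^v)$. If instead $a_1\cdots a_k=0$, the relevant weight space vanishes by $(*)$. ∎

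### The crossing functor

Maps $T_x\to T_y$ have heights $-1,0,1$, and there is no homology in height $1$. Therefore
$$\text{a map of height }1\text{ that commutes with }\partial\text{ is zero.}\tag{1}$$
In particular, null-homotopies are unique.

Choose homogeneous chain maps $f(a)$ representing $\phi(a)$ for all monomials $a$, and extend linearly. Given a factorization $(X,d)$ of $\omega$, let $TX$ be the sum of the $T_p$ over its generators $p$. The level of a summand is its height in $T_p$. By Proposition 4 and (1), there is a unique $h$ of level $1$ with $[\partial,h]=f(d)^2+\tau\omega$. Define
$$\sigma_iX=\big(TX,\ \partial+f(d)+h\big).$$
The square of this differential differs from $\tau\omega$ by a map of level $1$. That map commutes with the differential, hence with $\partial$, so it vanishes by (1). Thus $\sigma_iX$ is a factorization of $\tau\omega$.

In the same way, a closed map $g$ gives a closed map $\sigma_ig=f(g)+k$, where $k$ is the null-homotopy of $[f(d),f(g)]$. By Lemma 2, taking leading terms identifies $[\sigma_iX,\sigma_iX']$ with $[X,X']$. So **$\sigma_i$ is a fully faithful functor.** It is independent of $f$ up to isomorphism, by Corollary 3(a). Define $\sigma_i^{-1}X=(\sigma_i(X^*))^*$; the notation is justified in §4.

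The degree of a generator of $\sigma_iX$ is that of $p$, with $\tau$ applied to weights, plus that of the summand of $T_p$. For tangle factorizations we add a further $(\frac12,0)$ if the two strands are antiparallel.

Regard $\mathsf N,\mathsf S,\mathsf W,\mathsf E$ as the corners of the crossing. The corners bounded by one incoming and one outgoing edge then contribute $(0,0)$. The other two contribute $(-\frac\epsilon2,\pm\frac12)$, where $\epsilon$ is the sign of the crossing. These are the Kauffman state gradings of [OS2].

**Lemma 5.** *The following hold for $\sigma_i$ and, by transposition, for $\sigma_i^{-1}$.*

*(a) It preserves mapping cones. If region $i$ is a dot in every generator of $X$, then $\sigma_iX$ is $\tau X$ with a shift of degree.*

*(b) If $K$ is a finite free factorization over $\mathbb F[U_1,\dots,U_m]$, then $\sigma_i(K\otimes X)\simeq\tau K\otimes\sigma_iX$, naturally in $X$.*

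*(c) If $F$ has symbol $F_0$, then $\sigma_iF$ has symbol $\sigma_iF_0$.*

*Proof.* Part (a) follows from the definition and the uniqueness of null-homotopies. In (b), the two sides have the same leading term, because $\phi(U_j)=U_{\tau j}$. Apply Corollary 3(a).

For (c), let $Y=FX$ have differential $\partial_Y+d_0+\cdots$, and give $\sigma_iY$ the total level. Split $h=\sum h_n$ according to the change $n$ in the level of $Y$. By uniqueness, $h_n=0$ for $n<-2$, while $h_{-2}$ and $h_{-1}$ are the null-homotopies of $f(\partial_Y)^2$ and $[f(\partial_Y),f(d_0)]$.

Since $h_n$ has total level $n+1$, the factorization $\sigma_iY$ is filtered. Its components of levels $-1$ and $0$ are
$$\partial+f(\partial_Y)+h_{-2}\qquad\text{and}\qquad f(d_0)+h_{-1}.$$
These are the differential of $\sigma_i(Y,\partial_Y)$ and the chain map $\sigma_i(d_0)$. Splitting $k$ in the same way handles morphisms. ∎

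In particular, a word $\Phi$ in the $\sigma_j^{\pm1}$ has the fully faithful symbol $x\mapsto\Phi x$.

## 4. The braid relations

Number three adjacent strands $1,2,3$, and their regions $0,\dots,3$. Take a state with a dot in region $1$ and a hole in region $2$. Let $[k]$ be the result of moving this hole to region $k$, omitted if region $k$ holds another hole. Then
$$\sigma_1\sigma_2[2]\simeq\Big([0]\oplus[3]\xrightarrow{(u_1,\;u_2u_3)}[1]\Big),\tag{2}$$
where $[1]$ has height $-1$ and weight $-\frac12(e_2+e_3)$.

Indeed, $\sigma_2[2]=([1]\oplus[3]\to[2])$. By the reflections of rows 2 and 5 of the table, $\sigma_1$ turns this into
$$[0]\xrightarrow{u_1}[1]\xleftarrow{u_2}[2]\xrightarrow{1}[2]\xleftarrow{u_3}[3].$$
Cancelling the identity arrow gives (2).

**Proposition 6.** *On both kinds of factorization, $\sigma_i$ and $\sigma_i^{-1}$ are inverse, and the braid relations hold, up to graded natural isomorphism.*

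*Proof.* Let $\Phi$ be a relator, treating $\sigma_i^{\pm1}\sigma_i^{\mp1}$ first. By Corollary 3(b), it suffices to show that $\Phi x\simeq x$ for every interior state $x$. The extra shifts $(\pm\frac12,0)$ cancel, because each pair of strands crosses algebraically zero times in $\Phi$.

Let $J$ be the set of one or two indices occurring in $\Phi$. Call a state *good* if it has a dot in some region of $J$.

*Good states.* Let $z$ be good. For inverses and for distant crossings, $\Phi z\simeq z$ follows from Lemma 5(a), since a distant crossing does not move the dot.

For $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, we may assume by reflection that region $1$ of $z$ is a dot. Then $\sigma_1\sigma_2z$ is equivalent to a complex that has a dot in region $2$ throughout and is symmetric in the indices $2,3$. This is (2) if region $2$ of $z$ is a hole, and is clear otherwise. By Lemma 5(a), both $\sigma_2\sigma_1\sigma_2z$ and $\sigma_1\sigma_2\sigma_1z$ are this complex shifted by $\frac12(e_2+e_3)$.

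*Other states.* Let $y$ not be good. For $j\in J$, the functor $\sigma_j^{\pm1}$ turns good states into complexes of good states. It turns $y$ into one copy of $y$ together with good states. So $\Phi y$ has exactly one generator that is not good. This is a copy of $y$, and it has height and weight $0$ because the crossings cancel algebraically.

Cancel identity arrows in $\Phi y$ until none remain; the copy of $y$ survives. Now no null-homotopic map between $\Phi y$ and a single state has an entry $1$.

Suppose the greatest height in $\Phi y$ is positive. Projection onto a generator $z$ of that height is a nonzero class in $[\Phi y,z]$, of nonzero height. But $z$ is good, so
$$[\Phi y,z]\cong[\Phi y,\Phi z]\cong\operatorname{Hom}(y,z)$$
lies in height $0$, a contradiction. Using inclusions instead shows that the least height is not negative.

Thus $\Phi y$ lies in height $0$ and has zero differential. Its endomorphisms of weight $0$ form a line, so it has only one generator. Hence $\Phi y\simeq y$. ∎

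## 5. Maxima

A maximum $\Omega_c$ inserts new strands $c,c+1$ into region $c-1$, splitting it into regions $c-1,c,c+1$. The middle region gets a dot.

* If the old region is a hole of $x$, then $\Omega_cx$ is the single state $\mathsf B$ in which both outer regions are holes.
* If it is a dot, then $\Omega_cx=\mathsf L\oplus\mathsf R$, where only the left, respectively only the right, outer region is a hole.

For a monomial $a\colon x\to y$, let $\Omega_c(a)$ consist of the same monomial, with strands renumbered, between all pairs of summands that allow it.

To make this explicit, let $I$ be the run of $a$ through the old region. The new strands cut $I$ into two halves.

* If $I$ has no hole, then $\Omega_c(a)$ consists of arrows $\mathsf L\to\mathsf L$ and $\mathsf R\to\mathsf R$.
* If $I$ has a hole, then exactly one summand of $\Omega_cx$, and one of $\Omega_cy$, has a hole in each half. The map $\Omega_c(a)$ joins these two.

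Applying this description to the run of a product gives $\Omega_c(ab)=\Omega_c(a)\Omega_c(b)$. A product with two holes in a run still has two in a run after the cut, so zero products cause no trouble.

Let $\theta$ consist of the arrows $u_cu_{c+1}$ between $\mathsf L$ and $\mathsf R$, in both directions. It commutes with $\Omega_c(a)$: this is clear if $I$ has no hole, and otherwise both composites vanish by (A). Also $\theta^2=U_cU_{c+1}$, which is zero on $\mathsf B$. So $\Omega_cX$, with differential $\theta+\Omega_c(d)$, is a factorization of $\omega+U_cU_{c+1}$. Generators keep their bidegrees, and $\Omega_c$ commutes with transposition.

Give a summand with $\ell$ holes to the left of region $c$ the height $-\ell$ and the weight $-\ell(e_c+e_{c+1})$. This amounts to bidegree $0$. Then $\Omega_c$ is a filtered functor, whose symbol sends $x$ to $\mathsf B$ or to $(\mathsf R\to\mathsf L)$. The symbol is faithful, since null-homotopic maps involve $u_c$ and $\Omega_c(a)$ does not.

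The leftmost maximum $\Omega=\Omega_1$ just prefixes a hole and a dot to each interior state.

**Proposition 7.** *There are bigraded natural isomorphisms*
$$\sigma_c^{\pm1}\sigma_{c+1}^{\pm1}\Omega_c\cong\Omega_{c+1}\quad(\text{equal signs}),\tag{3}$$
$$\sigma_{i+2}\Omega\cong\Omega\sigma_i,\qquad\sigma_1\Omega\cong\Omega,\qquad\Omega_3\Omega\cong\Omega\Omega.\tag{4}$$

*Proof.* In the first relation of (4), the two sides are rigid and have the same symbol. The other two relations are equalities; in the second, the corner $\mathsf N$ has bidegree $0$.

For (3), it suffices by transposition to treat the positive sign. By induction, the symbol of $\Omega_c$ is a shift of that of $\Omega$ followed by a braid. So the symbol of $\sigma_c\sigma_{c+1}\Omega_c$ is faithful and has morphism spaces as in Corollary 3(b). It remains to compare values on a state $x$.

In the local notation of (2),
$$\Omega_cx=\big([2]\xrightarrow{u_1u_2}[0]\big),\qquad\Omega_{c+1}x=\big([3]\xrightarrow{u_2u_3}[1]\big).$$
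The convention about omitted terms covers the cases $\mathsf B$.

If $[0]$ is present, $\sigma_1\sigma_2$ sends $u_1u_2$ to the unique nonzero class of weight $e_2+e_3$. That class is the projection of the complex (2) onto $[0]$. Form the cone and cancel the two copies of $[0]$. What remains is $([3]\to[1])$, with the correct heights. If $[0]$ is absent, (2) gives this directly.

The weights exceed those of $\Omega_{c+1}x$ by $\frac12(e_2+e_3)$, for every $x$. This excess has bidegree $(-\frac12,0)$. Exactly one of the two crossings is antiparallel, and its shift $(\frac12,0)$ cancels the excess. ∎

## 6. Minima

Call a tangle factorization *balanced* if it admits a further grading by
$$\mathbb Q^m/\langle e_j+e_k:\ j,k\text{ matched}\rangle$$
in which $u_j$ has degree $e_j$ and $d$ has degree $0$. Crossings and maxima preserve this property, because the maps defining them are homogeneous. We use it only for finiteness.

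Let $X$ be balanced. Suppose strands $1,2$ are oppositely oriented and are matched with strands $\alpha,\beta\ge3$, respectively. Joining strands $1$ and $2$ matches $\alpha$ with $\beta$. Let $\omega'$ be the potential of the new matching. The surviving strands keep their names for now.

### Construction

Write $K(a,b)$ for the factorization with basis $\xi,\zeta$ and differential $d\xi=a\zeta$, $d\zeta=b\xi$. Put
$$K=K(U_2+U_\alpha,\ U_1+U_\beta),\qquad\deg\xi=-\deg u_1,\quad\deg\zeta=-\deg u_2.$$

For any state $z$ on the surviving strands, let $\hat z$ be $z$ prefixed by a hole and a dot. Identify states with the modules they represent, and define a $\mathcal B_{m-2}$-module by
$$\rho X(z)=\operatorname{Hom}(\hat z,X)/U_1U_2.$$

By (A) and (B), the monomials $\hat z\to p$ not divisible by $U_1U_2$ are exactly the products $rb$ of the following form. The factor $b$ is a nonzero monomial $z\to\bar p$, where $\bar p$ is obtained from $p$ by deleting region $0$ and merging regions $1$ and $2$, keeping any hole. The factor $r$ is:

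* a power of $U_1$ or of $U_2$, possibly $1$, if region $1$ of $p$ is a dot;
* an odd power of $u_2$, if region $1$ is a hole and region $2$ is a dot.

There are no such monomials if both regions are holes. So $\rho X$ is a direct sum of states, with generators $rp\cong\bar p$. Moreover, $K\otimes\rho X$ is a factorization of
$$\omega+(U_2+U_\alpha)(U_1+U_\beta)\equiv\omega'\pmod{U_1U_2}.$$

Let $P$ be spanned by the generators $\xi rp$ with $r$ a power of $u_2$, and $\zeta rp$ with $r$ a power of $U_1$, allowing $r=1$ in both. Let $P'$ be spanned by the corresponding generators $\zeta U_2rp$ and $\xi U_1rp$. The only other generators are the $\zeta u_2p$.

The component $P\to P'$ of the differential is invertible. Indeed, since $X$ is balanced, $v_1+v_2-v_\alpha-v_\beta$ defines a grading on $\rho X$. The terms $U_1,U_2$ from $K$ raise it by $2$ and map $P$ isomorphically onto $P'$. All other terms change it by $0$ or $-2$. Each bidegree is finite-dimensional, so the component is triangular with invertible diagonal.

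Define $\mho X=(K\otimes\rho X)/(P+dP)$. By Lemma 1, it is homotopy equivalent to $K\otimes\rho X$. It has one generator, of unchanged bidegree, for each generator of $X$ with a hole in region $1$ and a dot in region $2$. It is balanced, because the construction is homogeneous once we also impose $e_1+e_2=0$.

In the quotient, for $r$ as in the definition of $P$,
$$\zeta U_2rp=U_\alpha\zeta rp+\xi r\,dp,\qquad\xi U_1rp=U_\beta\xi rp+\zeta r\,dp.$$
Apply these rules repeatedly to $\zeta u_2\,dp$, discarding elements of $P$. This expresses the differential of $\mho X$ as a sum over paths $(a_0,\dots,a_{2k})$ of terms of $d$ such that:

* the two ends are surviving generators, and all inner vertices have a dot in region $1$;
* $a_0,a_2,\dots$ do not involve $u_1$, and $a_1,a_3,\dots$ do not involve $u_2$;
* if $k>0$, every $a_j$ involves $u_1$ or $u_2$.

Such a path contributes the monomial
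$$\left.\frac{a_0a_1\cdots a_{2k}}{(U_1U_2)^k}\right|_{U_1=U_\beta,\ U_2=U_\alpha}.\tag{5}$$

### Adjunction

For a tangle factorization $Z$ of $\omega'$, put $\Lambda Z=K^*\otimes\Omega Z$. This is a factorization of $\omega$. For interior $z$ we have $\hat z=\Omega z$, and $U_1U_2$ already vanishes on it. Therefore
$$\operatorname{Hom}(Z,K\otimes\rho X)=K\otimes\operatorname{Hom}(\Omega Z,X)=\operatorname{Hom}(\Lambda Z,X).$$
Thus, naturally in $Z$,
$$[Z,\mho X]\cong[\Lambda Z,X].\tag{6}$$
By Yoneda's lemma, this determines $\mho X$ up to bigraded homotopy equivalence. In particular, $\mho$ respects homotopy equivalence.

**Proposition 8.** *Let $\gamma=\sigma_2\sigma_1\sigma_3\sigma_2$, and let $\Omega_{\mathrm{last}}$ be the rightmost maximum. On balanced factorizations, whenever the minima are defined,*
$$\mho\sigma_{i+2}\simeq\sigma_i\mho,\qquad\mho\sigma_1\simeq\mho,\qquad\mho\mho\gamma\simeq\mho\mho,\tag{7}$$
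$$\mho\Omega_{\mathrm{last}}=\Omega_{\mathrm{last}}\mho,\qquad\mho\Omega_2=1.\tag{8}$$

*Proof.* Crossings are equivalences. So by (6) and Yoneda's lemma, (7) follows from
$$\sigma_{i+2}\Lambda\cong\Lambda\sigma_i,\qquad\sigma_1\Lambda\cong\Lambda,\qquad\gamma\Lambda\Lambda\cong\Lambda\Lambda.$$
These hold with $\Omega$ in place of $\Lambda$, by (3) and (4); note that $\gamma\cong\sigma_2\sigma_3\sigma_1\sigma_2$. By Lemma 5(b), it remains to compare the factors $K$.

In the first relation they agree. In the second they agree after exchanging $\xi$ and $\zeta$. In the third we must compare closing $\{1,2\}$ and then $\{3,4\}$ with closing them in the other order.

If no matched pair joins these two sets, the factors are the same. Otherwise exactly one does, since two would form a closed component. By the symmetry of $K$, we may label the strands so that the pairs are $\{\alpha,1\},\{2,3\},\{4,\beta\}$. The two orders give
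$$K(U_2+U_\alpha,U_1+U_3)\otimes K(U_4+U_\alpha,U_3+U_\beta),$$
$$K(U_2+U_\alpha,U_1+U_\beta)\otimes K(U_4+U_2,U_3+U_\beta).$$
Replacing the basis vector $\zeta\otimes\xi$ by $\zeta\otimes\xi+\xi\otimes\zeta$ turns the first into the second, and preserves bidegrees. This proves (7).

The functor $\Omega_{\mathrm{last}}$ just appends a dot and a hole to each state, so it commutes with formula (5).

Finally, consider $\mho\Omega_2X$, for which $\beta=3$. Each generator of $X$ has exactly one surviving summand, $\mathsf L$ or $\mathsf B$. A term $a$ of $d$ not involving $u_1$ joins these summands, and contributes $a$ through a path with $k=0$. A term involving $u_1$ appears only as an arrow $\mathsf R\to\mathsf R$. It lies on the single path
$$\mathsf L\xrightarrow{u_2u_3}\mathsf R\xrightarrow{a}\mathsf R\xrightarrow{u_2u_3}\mathsf L,$$
which contributes $a$ with strand $1$ renamed $3$. There are no other paths, since only $\theta$ involves $u_2$. So $\mho\Omega_2X=X$. ∎

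Following [OS2, §7.5], define the general minimum by $\mho_1=\mho$ and $\mho_{c+1}=\mho_c\sigma_{c+1}\sigma_c$.

## 7. The complex

Let $\Gamma$ be an oriented sliced diagram in the upper half-plane, without closed components. Start with the single interior state on no strands, and apply $\sigma_i^{\pm1}$, $\Omega_c$ and $\mho_c$ from top to bottom. This gives a balanced factorization $X(\Gamma)$.

On $m$ strands its generators have $m/2+1$ holes. If $\Gamma$ is a knot diagram $D$ with its global minimum removed, every generator is therefore the state hole–dot–hole. The endomorphism ring of this state is $\mathbb F[U_1,U_2]/(U_1U_2)$, in which $\omega=0$. Call the variable of the upward strand $U$ and the other $V$. Then $X(\Gamma)$ is a bigraded complex of free $\mathcal R$-modules.

**Proposition 9.** *For a suitable choice of the maps $f$, this complex is $\mathcal C(D)$.*

*Proof.* The algebra of [OS2] has an extra generator $C_\pi$ for each matched pair $\pi$. We show by induction that their type D structure for an upper diagram $\Gamma$ is $X(\Gamma)$, with differential $\sum_\pi C_\pi+d$.

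The inputs to the next bimodule are then terms of $d$ and single elements $C_\pi$. In each definition, the outputs involving a $C$ add up to $\sum C_\pi$ for the new matching. The other outputs are as follows.

*Maximum* [OS2, §5.2]. The generators $\mathbf X,\mathbf Y,\mathbf Z$ are our $\mathsf R,\mathsf L,\mathsf B$. The operations $\delta^1_1$ and $\delta^1_2$ give $\theta$ and $\Omega_c(d)$.

*Minimum* [OS2, §7.2]. The "preferred sequences" are our paths, with copies of $C_{\{1,\alpha\}}$ and $C_{\{2,\beta\}}$ inserted in the one prescribed way. These supply the powers of $U_\alpha$ and $U_\beta$ in (5).

*Positive crossing* [OS2, §3.2]. The generators are those of $TX$, and $\delta^1_1=\partial$. On inputs from $\mathcal B_m$, the operation $\delta^1_2$ has level $0$, the operation $\delta^1_3$ has level $1$, and there are no higher operations. They form a DA bimodule over $\mathcal B_m$ [OS1, §5]. In particular, each $\delta^1_2(a)$ is a chain map, and
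$$[\partial,\delta^1_3(a,b)]=\delta^1_2(a)\delta^1_2(b)+\delta^1_2(ab).$$

The defining formulas for $\delta^1_2(u_j)$ are the representatives of $\phi(u_j)$ found in Proposition 4. They also give
$$\delta^1_2(U_i)=U_{i+1}+[\partial,\eta_{\mathsf E}],\qquad\delta^1_2(U_{i+1})=U_i+[\partial,\eta_{\mathsf W}],$$
and $\delta^1_2$ is linear over $U_iU_{i+1}$ and the other $U_j$. So $\delta^1_2$ represents $\phi$, and we take $f=\delta^1_2$.

If $i$ and $i+1$ are matched with other strands $\alpha$ and $\beta$, the inputs $C_\pi$ contribute $\eta=U_\alpha\eta_{\mathsf E}+U_\beta\eta_{\mathsf W}$. If they are matched with each other, they contribute $\eta=0$. In both cases $[\partial,\eta]=f(\omega)+\tau\omega$. Hence $\delta^1_3(d,d)+\eta$ is a null-homotopy of $f(d)^2+\tau\omega$. By (1), it equals $h$.

*Negative crossing.* This is defined as the opposite bimodule, which is our transposition.

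Finally, the bimodule of the global minimum [OS2, §8.2] sets $C_{\{1,2\}}=0$ and names the variables $U,V$ as we did. ∎

## 8. Proof of the Theorem

### Invariance

Two sliced diagrams of isotopic tangles are related by the following standard moves ([T], [FY]; see [Oh, §3.1]). Orientations are carried along.

* **(M1)** The braid relations, including $\sigma_i^{\pm1}\sigma_i^{\mp1}=1$.
* **(M2)** Exchanging the order of a critical point and a crossing disjoint from it.
* **(M3)** $\sigma_c^{\pm1}\Omega_c=\Omega_c$ and $\mho_c\sigma_c^{\pm1}=\mho_c$.
* **(M4)** Exchanging the order of two disjoint critical points.
* **(M5)** $\mho_c\Omega_{c+1}=1=\mho_{c+1}\Omega_c$.
* **(M6)** $\sigma_{c+1}^{\pm1}\Omega_c=\sigma_c^{\mp1}\Omega_{c+1}$ and $\mho_c\sigma_{c+1}^{\pm1}=\mho_{c+1}\sigma_c^{\mp1}$.

We derive them formally from what has been proved. Equality below means bigraded homotopy equivalence of the values on any balanced factorization. Every diagram that occurs is isotopic to the given one, so no closed component arises.

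**(M1)** is Proposition 6.

**(M2) and (M3).** Put $g_c=(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_c\sigma_{c-1})$. Then $\mho_c=\mho g_c$ by definition, and $\Omega_c=g_c^{-1}\Omega$ by (3). In the braid group,
$$g_c\sigma_ig_c^{-1}=\begin{cases}\sigma_{i+2}&i\le c-2,\\ \sigma_1&i=c,\\ \sigma_i&i\ge c+2.\end{cases}$$
So both moves reduce to (4) and (7).

**(M4).** The left critical point is a product of a critical point in position $1$ and crossings. By (M2), these crossings commute with the right critical point. So we may assume that the left one is in position $1$. For the same reason, it suffices to check one position of the right one.

Three of the four cases are $\Omega_3\Omega=\Omega\Omega$, $\mho\mho_3=\mho\mho$ and $\mho\Omega_{\mathrm{last}}=\Omega_{\mathrm{last}}\mho$. These are in (4), (7) and (8), since $g_3=\gamma$. The fourth follows from the third and (3):
$$\mho_3\Omega=\mho\gamma\Omega=\mho\Omega_3=\Omega\mho.$$

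**(M5).** By (M2) and (3),
$$\sigma_c\mho_{c+1}\Omega_{c+2}=\mho_c\sigma_{c+2}\sigma_{c+1}\Omega_{c+2}\sigma_c=\mho_c\Omega_{c+1}\sigma_c.$$
So $\mho_c\Omega_{c+1}=1$ follows from (8) by induction. Then, by (M3) and (3),
$$\mho_{c+1}\Omega_c=\mho_c\sigma_{c+1}\Omega_c=\mho_c\sigma_c\sigma_{c+1}\Omega_c=\mho_c\Omega_{c+1}=1.$$

**(M6).** For maxima this is (3). For minima, the upper sign is the definition of $\mho_{c+1}$. For the lower sign, first note that
$$\sigma_c=\sigma_c\mho_c\Omega_{c+1}=\mho_c\sigma_{c+2}\Omega_{c+1}=\mho_c\sigma_{c+1}^{-1}\Omega_{c+2}.$$
Since $\mho_{c+1}\mho_c=\mho_c\mho_{c+3}$ by (M4), we obtain
$$\mho_{c+1}\sigma_c=\mho_c\mho_{c+3}\sigma_{c+1}^{-1}\Omega_{c+2}=\mho_c\sigma_{c+1}^{-1}\mho_{c+3}\Omega_{c+2}=\mho_c\sigma_{c+1}^{-1}.$$

Thus the bigraded homotopy type of $X(\Gamma)$ is an invariant of the oriented tangle $\Gamma$.

Now take two diagrams of the same oriented knot and remove their global minima. Adding a crossing $\sigma_1$ at the bottom exchanges the two ends. It changes neither the knot nor the complex, since only the corner $\mathsf N$ occurs, with bidegree $0$. So we may assume that the ends of the two tangles are oriented alike. The tangles are then isotopic, because cutting an oriented knot open gives a well-defined long knot. With Proposition 9, this proves invariance.

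### Kauffman states

Suppose all minima of $\Gamma$ are leftmost. We claim that the generators of $X(\Gamma)$ correspond to the "upper Kauffman states" of [OS1]. These are the ways to put a dot in one corner of each crossing, and in some regions of the bottom line, so that each bounded face gets exactly one dot and the unbounded face gets none. We check this by adding one strip at a time.

* A maximum creates a new face, whose region must be a dot. The split region passes its dot, if any, to either half. These are the choices $\mathsf B,\mathsf L,\mathsf R$.
* A crossing replaces region $i$ by a region in a new face. If the old region was a dot, that dot moves to the corner $\mathsf N$, and the new region is a dot. Otherwise there are two possibilities. Either the new face has its dot at $\mathsf S$, or the dot of an adjacent region moves to $\mathsf W$ or $\mathsf E$ and the new region is a dot. These are the summands of $T_x$.
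* A leftmost minimum removes region $1$ from the bottom line, so that region must be a hole. The face at region $2$ is bounded, since strands $1$ and $2$ are not matched. It now joins the unbounded face, so its dot must be the one in region $2$, which is discarded. These are the generators kept by $\mho$.

Each step is reversible, which proves the claim.

For $D'$ with its global minimum removed, the bottom line reads hole–dot–hole. So the chosen corners occupy each face exactly once, except for the two faces at the marked point. This is the definition of a Kauffman state. ∎
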